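# Four minors and the line scheme of an exotic elliptic algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu and Smith proved that the line scheme of a four-dimensional exotic elliptic algebra is a reduced curve of degree 20, made of three elliptic quartics and four conics. We give a short proof by hand. The four principal $3\times3$ minors of the general relation generate a squarefree monomial ideal. Its zero locus consists of seven linear spaces, and each of them contains one component of the curve.

## 1. The theorem

Let $K$ be an algebraically closed field of characteristic $\ne2$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $a,b\in\{0,1,2,3\}$. As in [CS2, §2.1], fix $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma)$ with
$$
\alpha,\beta,\gamma\in K\setminus\{0,\pm1\},\qquad \alpha+\beta+\gamma+\alpha\beta\gamma=0 .
$$
Let $V$ have basis $y_0,\dots,y_3$. The *exotic elliptic algebra* is $A=TV/(R)$, where $R\subset V\otimes V$ is spanned by the six tensors
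$$
\{y_0,y_i\}-\{y_j,y_k\},\qquad [y_0,y_i]-\alpha_i[y_j,y_k]. \tag{1}
$$
Braces denote anticommutators.

The associated elliptic curve $E\subset\mathbb P^3$ is the smooth quartic
$$
x_0^2+x_1^2+x_2^2+x_3^2=0,\qquad x_0^2-\alpha_j\alpha_kx_i^2-\alpha_kx_j^2+\alpha_jx_k^2=0, \tag{2}
$$
which does not depend on $i$ [SS, §2.4]. Changing the signs of $x_j$ and $x_k$ acts on $E$ as translation by a point $\xi_i$ of order two. (We recover this fact in Step 5.)

Let $G$ be the Grassmannian of two-dimensional subspaces $Q\subset V$, or equivalently of lines $\mathbb P(Q^\perp)\subset\mathbb P(V^*)$. Embed it in $\mathbb P^5$ by the Plücker coordinates $z_{ab}=-z_{ba}$ of $Q$. The *line scheme* $\mathbb L\subset G$ is the subscheme defined by the $6\times6$ minors of the bundle map $\varphi$ with fibres
$$
\varphi_Q:R\longrightarrow V\otimes(V/Q).
$$

This is Shelton and Vancliff's standard description. They show that it gives the moduli scheme of line modules for a quadratic noetherian Artin–Schelter regular domain of global dimension four with Hilbert series $(1-t)^{-4}$ ([SV]; see [CSV, §1.5.1]). The algebra $A$ has these properties [CS1, D]. These facts supply the module-theoretic meaning of $\mathbb L$ and play no other part below.

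**Theorem.** *The scheme $\mathbb L$ is a reduced curve of degree $20$, and*
$$
\mathbb L=(E_1\sqcup E_2\sqcup E_3)\cup(C_0\sqcup C_1\sqcup C_2\sqcup C_3).
$$
*Each $C_a$ is a smooth plane conic, and each $E_i$ is a smooth quartic elliptic curve isomorphic to $E/\langle\xi_i\rangle$. Each $C_a$ meets each $E_i$ in exactly two points, and these are ordinary nodes of $\mathbb L$. Inside $G$ the components have equations*
$$
\begin{aligned}
C_0&:\quad z_{23}=-\alpha z_{01},\quad z_{31}=-\beta z_{02},\quad z_{12}=-\gamma z_{03};\\
C_i&:\quad z_{jk}=\alpha_i z_{0i},\quad z_{ki}=z_{0j},\quad z_{ij}=-z_{0k};\\
E_i&:\quad z_{0i}=z_{jk}=0,\quad (1+\alpha_k)(z_{ki}^2-\alpha_jz_{0j}^2)=(1-\alpha_j)(z_{ij}^2+\alpha_kz_{0k}^2).
\end{aligned}
$$

### Previous work

Apart from the assertion about nodes, this is the main theorem of Chirvasitu and Smith [CS2, Theorem 1.1], stated there in characteristic $\neq2,3$. The equations are due to them and to Tomlin. The word "irreducible" in their statement must be read as referring to the seven components, as it does in their abstract.

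Theirs is the only proof I know of. It has five ingredients.

1. The elliptic families are constructed in [CS1] by equivariant descent from line modules over the Sklyanin algebra, which Levasseur and Smith had classified [LS].
2. The conic $C_0$ comes from commuting pairs in $A_1$. The other conics come from autoequivalences built from a 64-dimensional noncommutative Hopf algebra.
3. The bound $\dim\mathbb L\le1$ comes from Tomlin's computer calculation of $\mathbb L_{\rm red}$ in the appendix to [CS2]. As noted there, Davies [D] had earlier obtained this bound for generic parameters in characteristic zero.
4. The list of components is compared with the theorem of Chirvasitu, Smith and Vancliff that a one-dimensional line scheme has degree 20 [CSV]. That theorem is proved by a flatness argument and a Gröbner basis calculation in one example.
5. The intersections are counted using fat point modules, or read off from Tomlin's equations.

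### What is new

The contribution of this note is a proof that uses none of these ingredients. It works directly from (1), using linear algebra and textbook facts about curves. The idea of studying lines through relations of rank two is due to [LS] and [SV], and we prove the form of it that we need.

The main new observation is Step 1. It finds all seven components at once, shows that there are no others, and controls the scheme structure. The argument also covers characteristic 3 and shows that the singularities are nodes. The separate results of [CS2] on incidences between lines and (fat) points are neither used nor reproved.

## 2. Proof

The hypotheses on the parameters give
$$
\delta:=1+\alpha\beta+\beta\gamma+\gamma\alpha\ne0,\qquad \alpha_j+\alpha_k\ne0,\qquad 1+\alpha_j\alpha_k\ne0. \tag{3}
$$
Indeed, $\delta=(1+\alpha)(1+\beta)(1+\gamma)$. Also $\alpha_j+\alpha_k=-\alpha_i(1+\alpha_j\alpha_k)$, so if either of the last two quantities in (3) vanished, both would, forcing $\alpha_j^2=1$.

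The setup is invariant under cyclic permutation of the indices $1,2,3$, so we may take $i=1$ whenever convenient.

Give the tensors (1) coefficients $s_i$ and $t_i$ respectively. The general element of $R$ is then $\sum M_{ab}\,y_a\otimes y_b$, where
$$
M=\begin{pmatrix}
0&s_1+t_1&s_2+t_2&s_3+t_3\\
s_1-t_1&0&-s_3-\gamma t_3&-s_2+\beta t_2\\
s_2-t_2&-s_3+\gamma t_3&0&-s_1-\alpha t_1\\
s_3-t_3&-s_2-\beta t_2&-s_1+\alpha t_1&0
\end{pmatrix}.
$$
Let $Z\subset\mathbb P(R)$ be the subscheme defined by the $3\times3$ minors of $M$. We determine $Z$ in Steps 1–3 and transfer the result to $\mathbb L$ in Steps 4–5.

### Step 1. Four minors give seven linear spaces

Put
$$
m_0=s_1s_2s_3,\qquad m_1=s_1t_2t_3,\qquad m_2=t_1s_2t_3,\qquad m_3=t_1t_2s_3 .
$$
Let $\Delta_a$ be the minor obtained by deleting row and column $a$. Since the diagonal of $M$ is zero, $\Delta_a$ is a sum of two products. Transposition, which is the substitution $t\mapsto-t$, interchanges them. Thus $-\Delta_0/2$ and $-\Delta_i/2$ are the parts of even degree in $t$ of
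$$
(s_1+\alpha t_1)(s_2+\beta t_2)(s_3+\gamma t_3)\quad\text{and}\quad (s_i+\alpha_it_i)(s_j+t_j)(s_k-t_k).
$$
That is,
$$
\begin{pmatrix}\Delta_0\\ \Delta_1\\ \Delta_2\\ \Delta_3\end{pmatrix}
=-2\begin{pmatrix}
1&\beta\gamma&\gamma\alpha&\alpha\beta\\
1&-1&-\alpha&\alpha\\
1&\beta&-1&-\beta\\
1&-\gamma&\gamma&-1
\end{pmatrix}
\begin{pmatrix}m_0\\ m_1\\ m_2\\ m_3\end{pmatrix}.
$$
Adding the last three columns of the square matrix to the first turns that column into $(\delta,0,0,0)^T$. The lower right $3\times3$ block has determinant $-\delta$. So the matrix has determinant $-\delta^2\neq0$, and
$$
(\Delta_0,\Delta_1,\Delta_2,\Delta_3)=(m_0,m_1,m_2,m_3).
$$

An ideal generated by squarefree monomials is radical. The zero locus of this one is the union of three 3-spaces and four planes:
$$
H_i=\{s_i=t_i=0\},\qquad P_0=\{s_1=s_2=s_3=0\},\qquad P_i=\{s_i=t_j=t_k=0\}.
$$
To see this, take a point outside all the $H_i$ and choose a nonzero coordinate from each pair $(s_i,t_i)$. The $m_a$ all vanish exactly when every such choice includes an odd number of $t$'s. The choice must then be unique, since changing it in one pair changes the parity. The four odd choices give the four planes.

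Hence **$Z$ is a closed subscheme of the reduced union of the seven spaces $P_a$ and $H_i$.**

### Step 2. Each linear space contains one smooth curve

All intersections below are scheme-theoretic.

Let $\ell_i=H_j\cap H_k$, the line with coordinates $s_i,t_i$. On $\ell_i$ the only surviving entries of $M$ are $s_i\pm t_i$ and $-s_i\pm\alpha_it_i$. They lie in distinct rows and columns, and at most one vanishes at any point because $\alpha_i\ne0,\pm1$. So $M$ has rank at least three there:
$$
Z\cap\ell_i=\varnothing. \tag{4}
$$

**The planes.** On $P_0$ the matrix $N=M$ is skew-symmetric. On $P_i$, negating rows $j$ and $k$ of $M$ gives a skew-symmetric matrix $N$. Its entries are:

| | $N_{0i}$ | $N_{0j}$ | $N_{0k}$ | $N_{jk}$ | $N_{ki}$ | $N_{ij}$ |
|---|---|---|---|---|---|---|
| on $P_0$ | $t_i$ | $t_j$ | $t_k$ | $-\alpha_it_i$ | $-\alpha_jt_j$ | $-\alpha_kt_k$ |
| on $P_i$ | $t_i$ | $s_j$ | $s_k$ | $\alpha_it_i$ | $s_j$ | $-s_k$ |

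Up to sign, the $3\times3$ minors of a skew $4\times4$ matrix are its entries multiplied by its Pfaffian $N_{01}N_{23}+N_{02}N_{31}+N_{03}N_{12}$. The entries have no common zero on $P_a$. So $Z\cap P_a$ is defined by the Pfaffian:
$$
Z\cap P_0:\ \ \alpha t_1^2+\beta t_2^2+\gamma t_3^2=0,\qquad\quad Z\cap P_i:\ \ \alpha_it_i^2+s_j^2-s_k^2=0. \tag{5}
$$
These are smooth conics, and $M$ has rank exactly two on them.

**The 3-spaces.** On $H_1$ we have
$$
M=\begin{pmatrix}0&B\\B'&0\end{pmatrix}
$$
with $2\times2$ blocks. Neither block vanishes at any point of $H_1$, because $\beta\ne-1$ and $\gamma\ne1$. Up to sign, the nonzero $3\times3$ minors are the entries of $(\det B)B'$ and $(\det B')B$. So $Z\cap H_1$ is defined by $\det B=\det B'=0$, and $M$ again has rank exactly two on it.

We have $\det B=f+g$ and $\det B'=f-g$, where
$$
f=-s_2^2+\beta t_2^2+s_3^2+\gamma t_3^2,\qquad g=(\beta-1)s_2t_2+(1+\gamma)s_3t_3 .
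$$
Suppose $df$ and $dg$ are dependent at a point $v\in H_1$. Then $v$ lies in the kernel of the quadratic form $\lambda f+2\mu g$ for some $(\lambda,\mu)\ne(0,0)$. This form is the sum of a form in $s_2,t_2$ and a form in $s_3,t_3$, whose matrices have determinants
$$
-\beta\lambda^2-(1-\beta)^2\mu^2\qquad\text{and}\qquad \gamma\lambda^2-(1+\gamma)^2\mu^2 .
$$
These cannot both vanish, since by (3)
$$
\beta(1+\gamma)^2+\gamma(1-\beta)^2=(\beta+\gamma)(1+\beta\gamma)\ne0 .
$$
Thus $v\in\ell_2\cup\ell_3$, and $v\notin Z$ by (4).

So each $Z\cap H_i$ is a smooth complete intersection of two quadrics in $\mathbb P^3$. It is therefore an irreducible curve of genus one.

### Step 3. Intersections and reducedness

Two distinct $H$'s meet in one of the lines $\ell_i$. Two distinct $P$'s meet in a coordinate point, which lies on some $\ell_i$. By (4), the three genus-one curves are pairwise disjoint, and so are the four conics.

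Next, $P_a\cap H_i$ is a coordinate line of $P_a$. A nondegenerate diagonal conic, such as those in (5), meets each coordinate line in two reduced points. So each conic meets each genus-one curve in exactly two points, with distinct tangents.

We now show that $Z$ is reduced. Near a point lying on only one of the seven spaces, $Z$ equals its intersection with that space by Step 1, so it is smooth.

Any other point of $Z$ lies on exactly one plane $P$ and one 3-space $H$. Let $I,\mathfrak p,\mathfrak h$ be the ideals of $Z,P,H$ in the local ring of $\mathbb P(R)$ at that point. Step 1 gives $\mathfrak p\cap\mathfrak h\subset I$, and Step 2 shows that $I+\mathfrak p$ and $I+\mathfrak h$ are prime. It suffices to prove
$$
(I+\mathfrak p)\cap(I+\mathfrak h)\subset I .
$$

Choose $w\in I$ restricting to a local equation of the conic in $P$, so that $I+\mathfrak p=(w)+\mathfrak p$. The conic does not contain the line $P\cap H$, so $w$ is not in the prime ideal $\mathfrak p+\mathfrak h$.

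Take $e\in(I+\mathfrak p)\cap(I+\mathfrak h)$. After subtracting an element of $I$, we may assume $e\in\mathfrak h$. Write $e\equiv cw \pmod{\mathfrak p}$. Then $cw\in\mathfrak p+\mathfrak h$, so $c\in\mathfrak p+\mathfrak h$. Changing $c$ modulo $\mathfrak p$, we may assume $c\in\mathfrak h$. Now $e-cw\in\mathfrak p\cap\mathfrak h\subset I$, so $e\in I$.

Thus $Z$ is the reduced union of the seven curves, and its singular points are 24 ordinary nodes.

### Step 4. The row space map $\rho:Z\to\mathbb L$ is an isomorphism

A relation lies in $\ker\varphi_Q=R\cap(V\otimes Q)$ exactly when the rows of its matrix lie in $Q$. For $Q\in\mathbb L$, the nonempty linear space $\mathbb P(\ker\varphi_Q)$ is therefore contained in $Z$. Since $Z$ contains no line, this space is a point. So $\varphi$ has rank exactly five at every point of $\mathbb L$. By Step 2, $M$ has rank exactly two at every point of $Z$.

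For a $K$-scheme $T$, consider pairs consisting of a line subbundle $\mathcal R\subset R\otimes\mathcal O_T$ and a rank-two subbundle $\mathcal Q\subset V\otimes\mathcal O_T$ such that $\mathcal R\subset V\otimes\mathcal Q$. In such a pair, $\mathcal R$ is a $T$-point of $Z$ and $\mathcal Q$ is a $T$-point of $\mathbb L$.

Over a local ring, a matrix with a unit $n\times n$ minor and with all $(n+1)\times(n+1)$ minors zero reduces to $\operatorname{diag}(1_n,0)$ by row and column operations. It follows that a $T$-point of either scheme extends to a unique pair:

- Given a $T$-point of $Z$, the rows of $M$ span a rank-two subbundle, and $\mathcal Q$ must be this subbundle.
- Given a $T$-point of $\mathbb L$, the kernel of $\varphi$ on $T$ is a line subbundle, and $\mathcal R$ must be this subbundle.

So $Z$ and $\mathbb L$ represent the same functor, and $\rho$ is an isomorphism of schemes.

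Put $C_a=\rho(Z\cap P_a)$ and $E_i=\rho(Z\cap H_i)$. It remains to find their Plücker degrees and equations, and to identify $E_i$.

### Step 5. The components in the Grassmannian

**The conics.** On $P_a$, the matrices $M$ and $N$ have the same row space. A skew matrix of rank two has the form $vw^T-wv^T$, so its entries are the Plücker coordinates of its row space $\langle v,w\rangle$. Hence $\rho$ is given on $Z\cap P_a$ by the linear embedding $z_{bc}=N_{bc}$. So $C_a$ is a smooth plane conic, and the table in Step 2 gives its equations.

**The quartics.** On $Z\cap H_1$ both blocks of $M$ have rank one. So $Q^\perp=\ker M$ is spanned by vectors
$$
(u_0,u_1,0,0)\quad\text{and}\quad(0,0,u_2,u_3). \tag{6}
$$
The points of $G$ of this form make up a quadric surface $\Sigma=\mathbb P^1\times\mathbb P^1$, with Segre embedding
$$
z_{01}=z_{23}=0,\qquad (z_{02}:z_{03}:z_{12}:z_{13})=(u_1u_3:-u_1u_2:-u_0u_3:u_0u_2).
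$$
A smooth irreducible curve of bidegree $(d,d')$ on $\Sigma$ has genus $(d-1)(d'-1)$. Since $E_1$ has genus one, it has bidegree $(2,2)$ and degree four. Therefore
$$
\deg\mathbb L=3\cdot4+4\cdot2=20 .
$$

A point of $\Sigma$ lies on $E_1$ exactly when some nonzero $M$ with $s_1=t_1=0$ kills both vectors (6). These conditions are four linear equations in $s_2,t_2,s_3,t_3$, with determinant
$$
\det\begin{pmatrix}
u_0&-u_0&-u_1&\gamma u_1\\
-u_1&-\beta u_1&u_0&-u_0\\
u_2&u_2&u_3&u_3\\
u_3&-\beta u_3&u_2&\gamma u_2
\end{pmatrix}=-2F,
$$
where
$$
\begin{aligned}
F&=(u_0^2-u_1^2)(\gamma u_2^2+\beta u_3^2)+(u_0^2+\beta\gamma u_1^2)(u_2^2-u_3^2)\\
&=(1+\gamma)(u_0^2u_2^2-\beta u_1^2u_3^2)-(1-\beta)(u_0^2u_3^2+\gamma u_1^2u_2^2).
\end{aligned}
$$
To check this, expand along the first two rows. The column pairs $12$ and $34$ give opposite terms. The pairs $13$ and $24$ give minus the first expression for $F$. The pairs $14$ and $23$ give
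$$
-(u_0^2-\gamma u_1^2)(u_2^2+\beta u_3^2)-(u_0^2+\beta u_1^2)(\gamma u_2^2-u_3^2)=-F.
$$
Since $F$ is nonzero of bidegree $(2,2)$, it is the equation of $E_1$ in $\Sigma$. Its second expression is the equation in the theorem.

**The isomorphism $E/\langle\xi_1\rangle\cong E_1$.** In the coordinates
$$
(u_0,u_1,u_2,u_3)=(x_0,\ \sqrt{-1}\,x_1,\ \sqrt{-1}\,x_2,\ x_3),
$$
the equations (2) of $E$ read
$$
u_0^2-u_1^2=u_2^2-u_3^2,\qquad u_0^2+\beta\gamma u_1^2=-(\gamma u_2^2+\beta u_3^2). \tag{7}
$$
Since $\beta+\gamma\ne0$ and $1+\beta\gamma\ne0$, the curve $E$ misses the lines $u_0=u_1=0$ and $u_2=u_3=0$. These lines form the fixed locus of the involution that changes the signs of $u_2,u_3$. So this involution has no fixed point on $E$, and is indeed translation by a point $\xi_1$ of order two. We also obtain a morphism
$$
\pi:E\to\Sigma,\qquad u\mapsto\big((u_0:u_1),(u_2:u_3)\big).
$$

Substituting (7) in the first expression for $F$ gives zero, so $\pi$ maps $E$ to $E_1$. The bundle $\pi^*\mathcal O(1,1)=\mathcal O_E(2)$ has degree eight and $E_1$ has degree four. Hence $\pi:E\to E_1$ has degree two. It is invariant under the involution, so it induces a morphism $E/\langle\xi_1\rangle\to E_1$ of degree one. Both curves are smooth and projective, so this is an isomorphism.

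In the coordinates $u$, the line spanned by (6) is the secant through $p$ and $p+\xi_1$, where $p=(u_0:u_1:u_2:u_3)$. Thus we also recover the description of the elliptic families by secant lines. The cases $i=2,3$ follow by cyclically permuting the indices, including in the change of coordinates. This proves the theorem. ∎

**Remark.** The standing hypothesis $\alpha_i\ne\pm1$ of [CS2] cannot be dropped. If $\beta=1$ and $\gamma=-1$, then $F$ vanishes identically and $\mathbb L$ contains the whole surface $\Sigma$.

## References

[CS1] A. Chirvasitu and S. P. Smith, *Exotic elliptic algebras*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1502.01744.

[CS2] A. Chirvasitu and S. P. Smith, *Exotic elliptic algebras of dimension 4*, with an appendix by D. Tomlin, Adv. Math. 309 (2017); arXiv:1509.01634.

[CSV] A. Chirvasitu, S. P. Smith and M. Vancliff, *A geometric invariant of 6-dimensional subspaces of $4\times4$ matrices*, Proc. Amer. Math. Soc. 148 (2020); arXiv:1512.03954.

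[D] A. Davies, *Cocycle twists of algebras*, Ph.D. thesis, University of Manchester; arXiv:1502.06101.

[LS] T. Levasseur and S. P. Smith, *Modules over the 4-dimensional Sklyanin algebra*, Bull. Soc. Math. France 121 (1993), 35–90.

[SS] S. P. Smith and J. T. Stafford, *Regularity of the four dimensional Sklyanin algebra*, Compositio Math. 83 (1992), 259–289.

[SV] B. Shelton and M. Vancliff, *Schemes of line modules I*, J. London Math. Soc. (2) 65 (2002), 575–590.
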